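\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\hz}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Existence and rigidity of twins in K\"ahler and Sasaki geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which K\"ahler classes on Hirzebruch surfaces contain $4$-weighted extremal K\"ahler twins. From the third surface on, some classes contain none. In the Sasaki setting we prove, in every dimension, that a Sasaki--Einstein manifold with an extremal twin is a quotient of the round sphere. We also show that the constant scalar curvature rays in the Sasaki cone of a fixed CR structure are linearly independent, and that they can span a Sasaki cone of any dimension.
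\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to decide when the twins of Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{BHLTF25} exist, and how many of them one structure can carry. Let $g$ be a K\"ahler metric in complex dimension $n$ and let $f>0$ be a Killing potential. In the terminology of Apostolov and Calderbank \cite{AC21}, $g$ is \emph{$(f,p)$-extremal} when
\[
Scal_{f,p}(g)=f^2Scal(g)-2(p-1)f\Delta f-p(p-1)|df|^2
\]
is again a Killing potential.

\begin{definition}[\cite{BHLTF25}]
If $g$ is $(f,p)$-extremal for two non-proportional potentials $f=f_1,f_2$, then $(g,f_1)$ and $(g,f_2)$ are \emph{$p$-weighted extremal K\"ahler twins}. Two extremal Sasaki structures with the same CR structure are \emph{extremal Sasaki twins} if their Reeb fields commute and are not proportional.
\end{definition}

We only use the weight $p=n+2$, which has two geometric meanings.
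\begin{itemize}
\item For $n=2$, $Scal_{f,4}(g)$ is the scalar curvature of $f^{-2}g$. Twins first appeared in this form, among LeBrun's Einstein--Maxwell metrics \cite{LeB16}.
\item If $g$ is the transverse metric of a Sasaki structure, then $(f,n+2)$-extremality is extremality of the Sasaki structure with the same CR structure and the Reeb field defined by $f$.
\end{itemize}

Let $\F_\hz$ be the $\hz$-th Hirzebruch surface, $C$ a fibre, and $E_\infty$ a section of self-intersection $-\hz$. For $\hz\ge1$, a K\"ahler class $\Omega$ is determined up to scale by the number $x\in(0,1)$ with $\Omega\cdot E_\infty/\Omega\cdot C=\hz(1-x)/2x$. The main theorem of \cite{BHLTF25} provides twins in all classes when $\hz\le2$, and in an open subcone when $\hz\ge3$; the range obtained there is $x\le2/\hz$. It also says that an admissible extremal metric has at most one twin. We give the complete answer.

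\begin{theorem}\label{thmH}
A K\"ahler class $\Omega$ on $\F_\hz$, $\hz\ge0$, contains a metric with $4$-weighted extremal K\"ahler twins if and only if
\begin{equation}\label{threshold}
2\,\Omega\cdot E_\infty>(\hz-2)\,\Omega\cdot C.
\end{equation}
For $\hz\ge3$ this reads $x<\hz/(2\hz-2)$. Moreover, no K\"ahler metric on $\F_\hz$ is $(f,4)$-extremal for three pairwise non-proportional potentials $f$.
\end{theorem}

No symmetry of the metric is assumed, and the Killing fields of the potentials need not commute. Existence in the range \eqref{threshold} can also be extracted from the admissible equation in \cite[\S3.5]{BHLTF25}. The substance of Theorem \ref{thmH} is that nothing exists beyond it.

The last assertion of the main theorem of \cite{BHLTF25} excludes twins of Sasaki--Einstein structures over Hirzebruch surfaces. That paper also treats the three-point blow-up of $\CP^2$, and notes that the sphere was the only Sasaki--Einstein example known to have a twin. This is a general fact.

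\begin{theorem}\label{thmSE}
A compact connected Sasaki--Einstein manifold of dimension $2n+1$ has an extremal Sasaki twin if and only if it is a quotient $S^{2n+1}/\Gamma$ of the standard round sphere by a finite group $\Gamma\subset U(n+1)$ acting freely on the sphere and reducibly on $\mathbb C^{n+1}$.
\end{theorem}

\begin{corollary}\label{corKE}
A compact connected K\"ahler--Einstein manifold of dimension $n$ which is $(f,n+2)$-extremal for a non-constant $f$ is $\CP^n$ with a Fubini--Study metric.
\end{corollary}

When the twin has constant scalar curvature, rigidity follows from the Obata-type theorem of Jerison--Lee and Wang \cite{Wan15}. For an extremal twin we use instead a heat equation along the flows of two holomorphic vector fields. A related condition, that $|df|^2$ be a Killing potential, is the key to Nitta's rigidity theorem for extremal K\"ahler--Ricci solitons \cite{Nit26}.

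Extremal twins can come in continuous families, even away from the Bochner-flat case \cite{BTF26}. For constant scalar curvature Sasaki (cscS) structures, \cite[Theorem 2]{BHLTF25} shows that a line in the projectivized Sasaki cone contains at most two cscS rays, and that these rays lie on the boundary of their convex hull; see \cite{LST26} for a toric extension. This leaves room for infinitely many rays, while the examples of \cite{BHLTF25} have at most two.

\begin{theorem}\label{thmC}
Let $(M,\cD,J)$ be a compact connected strictly pseudoconvex CR manifold of dimension $2n+1$, and let $G$ be a compact group of CR automorphisms, with Lie algebra $\mathfrak g$.
\begin{itemize}
\item[1)] Every cscS Reeb field in $\mathfrak g$ is central.
\item[2)] The cscS rays in $\mathfrak g$ are linearly independent, and there are at most $n$ of them.
\end{itemize}
Conversely, for each $k\ge1$ there is such a manifold whose Sasaki cone has dimension $k+1$ and contains $k+1$ cscS rays. For each $n\ge5$ there is one of dimension $2n+1$ with at least $\lfloor(n+1)/2\rfloor$ cscS rays.
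\end{theorem}

Unless $M$ is the standard CR sphere, its full automorphism group is compact \cite{Sch95}, so Theorem \ref{thmC} then accounts for all cscS structures on $(\cD,J)$. There are at most two cscS rays in dimension five, and there can be three in dimension eleven. Linear independence is optimal, but we do not determine the exact maximal number of rays for a given $n\ge3$.

In \S\ref{review} we collect background. In \S\ref{kahler} we work in the K\"ahler setting and prove Theorem \ref{thmH}. Theorems \ref{thmSE} and \ref{thmC} are proved in \S\ref{sasaki}, and the examples are constructed in \S\ref{examples}.

\section{Brief review of Sasaki geometry and Killing potentials}\label{review}

We refer to \cite{BG08} for generalities. Let $(M,\cD,J,\xi,\eta)$ be a compact connected Sasaki manifold of dimension $2n+1$. Unless stated otherwise, $Scal$, $\Ric$, $\nabla$ and $\Delta=-\tr\nabla^2$ refer to the transverse K\"ahler metric. The CR vector fields $\xi_f$ commuting with $\xi$ correspond to the Killing potentials $f=\eta(\xi_f)$. We abbreviate
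\[
Q(f)=Scal_{f,n+2}=f^2Scal-2(n+1)f\Delta f-(n+1)(n+2)|df|^2.
\]
The following facts will be used.

(a) If $f>0$, then $\xi_f$ is the Reeb field of a Sasaki structure on $(\cD,J)$ with transverse scalar curvature $Q(f)/f$. It is extremal if and only if $Q(f)$ is a Killing potential \cite{AC21}.

(b) Every Killing potential satisfies $d\Delta f=2\Ric(\nabla f,\cdot)$.

(c) Let $T$ be a torus of automorphisms with $\xi\in\mathfrak t$, and identify $\mathfrak t$ with a space of potentials. The image of the momentum map $\mu:M\to\mathfrak t^*$ is a convex polytope. If $\mu(x)$ is a vertex, then every $f\in\mathfrak t$ is critical at $x$, and $\cD_x$ is an orthogonal sum of complex lines $\mathbb Cv$ with
\[
\nabla^2f(v)=e_v(f)\,v\qquad(f\in\mathfrak t).
\]
Each edge issuing from $\mu(x)$ is parallel to one of the \emph{weights} $e_v\in\mathfrak t^*$. This is the Atiyah--Guillemin--Sternberg theorem in its orbifold form \cite{LT97}, applied to the quotient by a quasi-regular Reeb field in $\mathfrak t$. A change of Reeb field only transforms the polytope projectively.

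\section{K\"ahler setting: twins on Hirzebruch surfaces}\label{kahler}

\subsection{From quadrilaterals to the square}\label{twist}

A toric K\"ahler metric on a polygon with labels $L_j$ is encoded by the inverse Hessian $H$ of its symplectic potential, that is, by $H(d\phi,d\phi)=|d\phi|^2$ for invariant functions $\phi$. The matrix $H$ is smooth on the closed polygon. On the edge $L_j=0$ it satisfies $H(dL_j,\cdot)=0$ and $dH(dL_j,dL_j)=2dL_j$. Together with positivity on the interior and along the open edges, these conditions characterize toric metrics among inverse Hessians \cite{ACGTF04}. Invariant Killing potentials are the affine functions. With $G_i=\sum_j\partial_jH_{ij}$ and $S=Scal=-\sum_i\partial_iG_i$, we have
\begin{equation}\label{QH}
Q_H(f)=f^2S+6f\,G\cdot df-12H(df,df)=-f^5\sum_{i,j}\partial_i\partial_j(f^{-3}H_{ij}).
\end{equation}

Consider a quadrilateral in which $L_1,L_2$ define opposite edges, and a metric $H^0$ on it. There are $a,b,c,d>0$ and a positive affine function $h$ with
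\[
aL_1+bL_2=cL_3+dL_4=2h.
\]
The projective map $X=(aL_1-bL_2)/2h$, $Y=(cL_3-dL_4)/2h$ sends the quadrilateral onto $P=[-1,1]^2$. The \emph{CR twist} of \cite{AC21} replaces the symmetric bivector $H^0$ by $H=hH^0$, written in the coordinates $(X,Y)$. It is a bijection onto the toric metrics on $P$ with labels $L_j/h$, and
\begin{equation}\label{Qtwist}
Q_H(f/h)=Q_{H^0}(f)/h.
\end{equation}
Indeed, in the old coordinates $x=(x_1,x_2)$ we have $\operatorname{Hess}_{(X,Y)}(\phi/h)=h^{-1}\operatorname{Hess}_x\phi$, and $dX\,dY$ is a constant multiple of $h^{-3}dx$. Thus symplectic potentials are divided by $h$, and \eqref{Qtwist} follows by testing \eqref{QH} against compactly supported functions. The boundary conditions become
\begin{equation}\label{bc}
\begin{aligned}
H_{11}=H_{12}&=0\ \text{ on }X=\pm1,&\partial_XH_{11}|_{X=-1}&=2a,&\partial_XH_{11}|_{X=1}&=-2b,\\
H_{22}=H_{12}&=0\ \text{ on }Y=\pm1,&\partial_YH_{22}|_{Y=-1}&=2c,&\partial_YH_{22}|_{Y=1}&=-2d.
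\end{aligned}
\end{equation}

For $(\F_\hz,\Omega)$, put $b=\Omega\cdot E_\infty/\Omega\cdot C$. After scaling, the Delzant labels are $x_1$, $1-x_1$, $x_2$ and $b+\hz x_1-x_2$. Hence
\begin{equation}\label{labels}
(a,b,c,d)=(b+\hz,\,b,\,1,\,1).
\end{equation}

\subsection{Twins on the square}

Call a positive affine function $f$ on $P$ \emph{extremal} if $Q_H(f)$ is affine. The idea of evaluating the twin equation at the vertices comes from \cite[\S5.1]{BHLTF25}.

\begin{proposition}\label{square}
Let $H$ be a smooth symmetric matrix function on $P$ satisfying \eqref{bc}. Up to scale, there are at most two extremal functions. If there are two, then
\[
2\max(|a-b|,|c-d|)<a+b+c+d.
\]
\end{proposition}

\begin{proof}
Put
\[
s=a+b+c+d,\quad\gamma=a-b+c-d,\quad\delta=a-b-c+d,\quad\tau=a+b-c-d.
\]
Let $P_1=-P_2=(1,1)$, $P_3=-P_4=(1,-1)$ and $S_i=S(P_i)$. Define three numbers depending only on $H$:
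\[
\alpha=\tfrac16(S_1+S_2)-s,\qquad\beta=\tfrac16(S_3+S_4)-s,\qquad\kappa=2(\alpha+\beta+s).
\]
Write $f=r+\frac u2(X+Y)+\frac v2(X-Y)$. Its values at the vertices are $y_{1,2}=r\pm u$ and $y_{3,4}=r\pm v$. The reflection $Y\mapsto-Y$ exchanges $(P_1,P_2,u,\gamma,\alpha)$ with $(P_3,P_4,v,\delta,\beta)$ and fixes $s,\tau,\kappa$.

\smallskip
\emph{Step 1. If $f$ is extremal and $r=1$, so that $|u|,|v|<1$, then}
\begin{equation}\label{quadratics}
\alpha u^2-2\gamma u+\alpha-\kappa=0,\qquad\beta v^2-2\delta v+\beta-\kappa=0.
\end{equation}
Let $d\sigma$ be Lebesgue measure on $\partial P$ multiplied by $a,b,c,d$ on the edges $X=-1$, $X=1$, $Y=-1$, $Y=1$ respectively. Direct integration gives
\[
\mathbf V(f):=\int_Pf^{-3}=\frac{4r}{y_1y_2y_3y_4},\qquad
\mathbf S(f):=\int_{\partial P}f^{-2}d\sigma=\frac{2N}{y_1y_2y_3y_4},
\]
where $N=sr^2+\gamma ru+\delta rv+\tau uv$. Let $\ell=Q_H(f)$. By \eqref{QH}, \eqref{bc} and integration by parts,
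\[
\int_P\ell\phi f^{-5}=2\int_{\partial P}\phi f^{-3}d\sigma
\]
for all affine $\phi$. This says that $D^2\mathbf V(\ell,\phi)=-12\,D\mathbf S(\phi)$.

Set $\lambda_0=\ell(0,0)$, $\lambda_i=\ell(P_i)/y_i$ and $\Lambda=\sum_{i=1}^4\lambda_i$. Define $\varphi_0,\varphi_i,\Phi$ from $\phi$ in the same way. Dividing by $\mathbf V$ at $r=1$, we get
\[
(\lambda_0-\Lambda)(\varphi_0-\Phi)-\lambda_0\varphi_0+\sum_{i=1}^4\lambda_i\varphi_i=-6\big(DN(\phi)-N\Phi\big).
\]
The choices $\phi=f$ and $\phi=(X+Y)/2$ give
\begin{equation}\label{integral}
\Lambda-\lambda_0=3N,\qquad\frac{\lambda_1-3N}{y_1}-\frac{\lambda_2-3N}{y_2}=-6(\gamma+\tau v).
\end{equation}
At the vertices $H=0$, while $G(P_1)=(-2b,-2d)$ and $G(P_2)=(2a,2c)$. So \eqref{QH} yields
\[
\lambda_1-3N=y_1(S_1-3s-3\tau v),\qquad\lambda_2-3N=y_2(S_2-3s+3\tau v).
\]
By \eqref{integral}, $S_1-S_2=-6\gamma$. Thus $S_1=3(\alpha+s-\gamma)$ and, using the reflection,
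\begin{equation}\label{lambdas}
\tfrac13\lambda_{1,2}=N+(1\pm u)\big(\alpha\mp(\gamma+\tau v)\big),\qquad
\tfrac13\lambda_{3,4}=N+(1\pm v)\big(\beta\mp(\delta+\tau u)\big).
\end{equation}
We now compute $\lambda_0$ twice. From $\lambda_0=\Lambda-3N$ we get $\frac13\lambda_0=N+\kappa-2\tau uv$. Since $\ell$ is affine, we also have $2\lambda_0=y_1\lambda_1+y_2\lambda_2$, that is,
\[
\tfrac13\lambda_0=N+(1+u^2)\alpha-2u(\gamma+\tau v).
\]
This proves the first equation in \eqref{quadratics}, and the reflection gives the second.

\smallskip
\emph{Step 2. If $(u,v)\ne(u',v')$ define extremal functions with $r=1$, then}
\begin{equation}\label{vieta}
\alpha t^2-2\gamma t+\alpha-\kappa=\alpha(t-u)(t-u'),\qquad
\beta t^2-2\delta t+\beta-\kappa=\beta(t-v)(t-v').
\end{equation}
By symmetry it suffices to prove the first identity. It is clear if $u\ne u'$. Suppose that $u=u'$, so that $v\ne v'$. We must show that $\alpha u=\gamma$.

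Apply $\partial=\partial_X-\partial_Y$ to \eqref{QH} at $P_1$. There $\partial f=v$, and \eqref{bc} gives $\partial_YG_1=\partial_XG_2=0$ and $\partial H=\operatorname{diag}(-2b,2d)$. Using $\partial_XG_1+\partial_YG_2=-S_1$, we find
\[
\partial\ell=K+\big(6(b+d)u-y_1S_1\big)v=K-3\big((1+u)\alpha+s-\gamma\big)v,
\]
where $K=y_1^2\,\partial S+3y_1u(\partial_XG_1-\partial_YG_2)+6(b-d)u^2$ does not depend on $v$. On the other hand, by \eqref{lambdas},
\[
\partial\ell=\tfrac12(y_3\lambda_3-y_4\lambda_4)=3(2\beta+s+\gamma u)v-3(\delta+\tau u).
\]
The two expressions agree at both $v$ and $v'$, so their slopes agree. This means $\kappa-\alpha+\alpha u+\gamma u-\gamma=0$. By \eqref{quadratics} this is $(1+u)(\alpha u-\gamma)=0$, as required.

\smallskip
\emph{Step 3. Conclusion.} From \eqref{vieta} we have $\kappa=\alpha(1-uu')=\beta(1-vv')$, and so
\[
2s=\kappa-2\alpha-2\beta=\kappa\Big(1-\frac2{1-uu'}-\frac2{1-vv'}\Big).
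\]
The last factor is negative, hence $\kappa,\alpha,\beta<0$. In particular $u'=2\gamma/\alpha-u$ and $v'=2\delta/\beta-v$ are determined by $(u,v)$. So there is no third extremal function.

Both polynomials in \eqref{vieta} are negative at $t=\pm1$. Therefore $2|\gamma|<\kappa-2\alpha$ and $2|\delta|<\kappa-2\beta$. Adding these gives
\[
2|\gamma|+2|\delta|<\kappa+2s<2s.
\]
It remains to note that $|\gamma|+|\delta|=2\max(|a-b|,|c-d|)$.
\end{proof}

\begin{remark}
Proposition \ref{square} applies to every toric CR $5$-manifold of Sasaki type whose moment cone has four facets, and shows that its Sasaki cone has at most two extremal rays. This includes the general ambitoric case, which was left aside in \cite[\S6]{BHLTF25}. That regular ambitoric extremal metrics come with a second potential, not necessarily positive, is visible in \cite{ACG15,AC21}. The proof above does not use their classification.
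\end{remark}

\subsection{Proof of Theorem \ref{thmH}}

With the labels \eqref{labels} we have $s=2b+\hz+2$. Both \eqref{threshold} and the inequality of Proposition \ref{square} are then equivalent to $s>2\hz$.

\smallskip
\emph{Non-existence, and the bound on the number of potentials.} Let $g$ be $(f,4)$-extremal for some $f$, and let $\mathcal K$ be the identity component of its isometry group. By \cite{Lah19,FO19}, $g$ is invariant under a maximal compact torus $T$ of the reduced automorphism group, so $g$ is toric. By Proposition \ref{square} and \eqref{Qtwist}, it suffices to show that every $f$ for which $g$ is $(f,4)$-extremal is $T$-invariant.

This is clear if $\mathcal K=T$. Otherwise, conjugate $f$ under $\mathcal K$ to a $T$-invariant potential $f_0$, and consider a root subgroup of $\mathcal K$, locally isomorphic to $SU(2)$. The maximal compact connected groups of automorphisms are $U(2)/\mathbb Z_\hz$ for $\hz\ge1$ and $SO(3)\times SO(3)$ for $\hz=0$. Hence $g$ is of Calabi's form \cite{Cal82} if $\hz\ge1$, and is a product with a round factor if $\hz=0$. After exchanging the factors in the latter case if necessary, the twisted metric is
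\begin{equation}\label{product}
H=\operatorname{diag}\big(A(X),\,1-Y^2\big),
\end{equation}
and functions of $x_1$ are invariant under the root subgroup.

Write $f_0/h=q_0+q_1X+q_2Y$. By \eqref{QH}, the coefficient of $Y^2$ in $Q_H(f_0/h)$ is $q_2^2(2-A'')$. We cannot have $A''\equiv2$, because $A$ is positive between its zeros $\pm1$. So $q_2=0$, and $f_0$ is a function of $x_1$. Thus $f_0$ is invariant under every root subgroup, hence under $\mathcal K$, and $f=f_0$.

\smallskip
\emph{Existence.} Assume $s>2\hz$. Take \eqref{product} with
\[
A(X)=(1-X^2)\Big(b+(1-X)\big(\tfrac\hz2+e(1+X)\big)\Big).
\]
This satisfies \eqref{bc}, and $A>0$ on $(-1,1)$ when $\hz+4e>0$. For such $e$ it defines a K\"ahler metric in the class $\Omega$, up to scale. By \eqref{QH}, $Q_H(1+tX)$ is a polynomial in $X$ of degree at most two, and its coefficient of $X^2$ is
\[
R_e(t)=(s+4e)t^2+3\hz t-12e.
\]
For $e_0=(s-3\hz)/8$ we have $\hz+4e_0=(s-\hz)/2>0$ and
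\[
R_{e_0}(t)=\tfrac32(t+1)\big((s-\hz)t-(s-3\hz)\big).
\]
Since $s>2\hz$, the second root exceeds $-1$, so $R_{e_0}$ is negative somewhere in $(-1,1)$. The same holds for $e$ slightly less than $e_0$, and then $R_e(\pm1)=s\pm3\hz-8e>0$. So $R_e$ has two distinct roots $t_1,t_2\in(-1,1)$, and the potentials $h(1+t_iX)$ are twins. \qed

\section{Extremal twins in the Sasaki setting}\label{sasaki}

\subsection{Twins of Sasaki--Einstein metrics}

Let $(M,g)$ be a compact connected Sasaki--Einstein manifold. Its transverse Einstein constant is $2(n+1)$. By (b), a Killing potential satisfies $\Delta f=4(n+1)(f-f_o)$ for some constant $f_o$, and therefore
\[
Q(f)=-4(n+1)(n+2)\big(f^2+\tfrac14|df|^2\big)+8(n+1)^2f_of.
\]
So a non-constant $f>0$ defines a twin exactly when
\[
h=f^2+\tfrac14|df|^2
\]
is a Killing potential. We assume this until the proof of Theorem \ref{thmSE}.

We work on the Ricci-flat K\"ahler cone $\widehat g=dr^2+r^2g$, and in this subsection $\nabla$ now denotes its connection. Killing potentials on $M$ are the basic functions $\phi$ for which $\nabla(r^2\phi)$ is real holomorphic. Put
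\[
E=\nabla(\tfrac12r^2)=r\partial_r,\qquad Z=\nabla(\tfrac12r^2f),\qquad W=\nabla(\tfrac12r^2h).
\]
Then $|Z|^2=r^2h$, so $W=\nabla_ZZ$. The three fields are real holomorphic. They are invariant under dilations, hence complete. The Killing field $JZ$ preserves $|Z|^2$ and so commutes with $W$; thus $[Z,W]=0$. The endomorphisms $A=\nabla Z$ and $B=\nabla W$ are symmetric and commute with $J$.

\begin{lemma}\label{heat}
Let $q(\lambda)=c_0+c_1\lambda+c_2\lambda^2$, and let $\psi$ be the time-one flow of $c_0E+c_1Z+c_2W$. If $Av=\lambda v$, then $A\psi_*v=\lambda\psi_*v$ and $|\psi_*v|=e^{q(\lambda)}|v|$.
\end{lemma}

\begin{proof}
The flow of $E$ consists of homotheties preserving $A$, so we may take $c_0=0$. Let $\psi_{s,t}$ be the time-one flow of $sZ+tW$. The K\"ahler potential $\rho=r^2/2$ satisfies
\[
Z(Z\rho)=2|Z|^2=2\,W\rho.
\]
Since $Z$ and $W$ are holomorphic, applying $dd^c$ gives $\mathcal L_Z^2\widehat g=2\mathcal L_W\widehat g$. Thus, for any tangent vector $v\ne0$, the function $U(s,t)=|(\psi_{s,t})_*v|^2$ is a positive solution of the heat equation $U_{ss}=2U_t$ on all of $\R^2$.

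Widder's theorem \cite{Wid63} states that a non-negative solution of $u_t=u_{ss}$ on $\R\times(-\infty,0)$ has the form $\int e^{ys+y^2t}d\nu(y)$ for a positive measure $\nu$. Rescaling, translating in $t$, and using uniqueness of the Laplace transform, we obtain a unique positive measure $\nu_v$ with
\[
U(s,t)=\int_\R e^{2\lambda s+2\lambda^2t}\,d\nu_v(\lambda)\qquad\text{on }\R^2.
\]
Differentiating at the origin shows that the moments of $\nu_v$ of order $0,1,2$ are $|v|^2$, $\langle Av,v\rangle$ and $\langle Bv,v\rangle$. Hence
\begin{equation}\label{CS}
\langle Bv,v\rangle|v|^2-\langle Av,v\rangle^2\ge0,
\end{equation}
with equality if and only if $\nu_v$ is a point mass.

As the cone is Ricci-flat, the identity (b) on the cone shows that $\tr A$ is constant. Therefore
\[
\tr B=\operatorname{div}(\nabla_ZZ)=Z(\tr A)+\tr A^2+\Ric_{\widehat g}(Z,Z)=\tr A^2.
\]
Summing \eqref{CS} over an orthonormal eigenbasis of $A$, we see that equality holds for every eigenvector. So if $Av=\lambda v$, then $\nu_v$ is a point mass at $\lambda$. This is the assertion about lengths.

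The left side of \eqref{CS} attains its minimum at each eigenvector $v$, and its first variation there gives $Bv=\lambda^2v$. Hence $B=A^2$ everywhere. Finally, the function $U$ associated with $v'=\psi_*v$ is a translate of the one associated with $v$. So $\nu_{v'}$ is also a point mass at $\lambda$, and
\[
|Av'-\lambda v'|^2=\int(y-\lambda)^2d\nu_{v'}(y)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{parallel}
The endomorphism $A$ is parallel and is not a multiple of the identity.
\end{lemma}

\begin{proof}
We have $AE=Z$, so $E$ is an eigenvector of $A$ only where $df=0$. This proves the second assertion. The set where $df\ne0$ is dense, because $Z-cE$ is holomorphic and not identically zero for each constant $c$. Fix a point $x$ in this set.

View $A$ as a Hermitian endomorphism of $T^{1,0}$, and put
\[
\mathcal T(u,v,w)=\langle(\bar\partial_{\bar u}A)v,w\rangle.
\]
Since $A$ is a complex Hessian, $\mathcal T$ is symmetric in $u$ and $w$. By homogeneity and the compactness of $M$, we have $|\mathcal T|\le K/r$ for a constant $K$.

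Let $u,v,w$ be unit eigenvectors at $x$ with eigenvalues $\lambda_u,\lambda_v,\lambda_w$. A map $\psi$ as in Lemma \ref{heat} is a biholomorphism preserving $A$, so it preserves $\bar\partial A$. Consequently
\[
\mathcal T(\psi_*u,\psi_*v,\psi_*w)=e^{2q(\lambda_w)}\mathcal T(u,v,w).
\]
By symmetry the same holds with $\lambda_u$ in place of $\lambda_w$. Taking the geometric mean,
\[
e^{q(\lambda_u)+q(\lambda_w)}|\mathcal T(u,v,w)|\le\frac K{r(\psi(x))}\,e^{q(\lambda_u)+q(\lambda_v)+q(\lambda_w)}.
\]
Choose $q(\lambda)=t(\lambda-\lambda_v)^2$. Then $|\mathcal T(u,v,w)|\le K/r(\psi(x))$.

Now $r(\psi(x))=|\psi_*E_x|$, and $E_x$ has a non-zero component in an eigenspace with eigenvalue different from $\lambda_v$. By Lemma \ref{heat}, $r(\psi(x))\to\infty$ as $t\to+\infty$. So $\bar\partial A=0$ on a dense set, hence everywhere. As $A$ is Hermitian, $\nabla A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSE}]
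If there is a twin, the cone has reducible holonomy by Lemma \ref{parallel}. By Gallot's theorem \cite{Gal79}, a cone with reducible holonomy over a complete manifold is flat. So $M=S^{2n+1}/\Gamma$ with $\Gamma\subset U(n+1)$ finite and acting freely. The endomorphism $A$ lifts to a constant non-scalar Hermitian matrix commuting with $\Gamma$, so $\Gamma$ is reducible.

Conversely, a reducible $\Gamma$ commutes with some positive non-scalar Hermitian matrix $A$. For $f=\langle Az,z\rangle$ on the unit sphere we get $h=\langle A^2z,z\rangle$, which is a Killing potential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corKE}]
By (b), a non-constant Killing potential forces the Einstein constant to be positive. The unit circle bundle of the canonical bundle then has a Sasaki--Einstein structure whose transverse metric is a multiple of $g$, and $f$ defines a twin of it. By Theorem \ref{thmSE}, $g$ has constant positive holomorphic sectional curvature.
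\end{proof}

\subsection{cscS twins}

Put $m=(n+2)/2$. By (a), the scalar curvature of $\xi_f$ is
\begin{equation}\label{csc}
\frac{Q(f)}f=f\,Scal-2(n+1)\Big(\Delta f+m\frac{|df|^2}f\Big).
\end{equation}
As in \cite[\S5.2]{BHLTF25}, we use that only the last term is non-linear in $f$.

\begin{proof}[Proof of Theorem \ref{thmC}, part 1)]
Suppose a cscS Reeb field is not central in $\mathfrak g$. Choose a maximal torus containing it, and a root not vanishing on it. The field can then be written $\xi+\zeta_1$, where $\zeta_1,\zeta_2,\zeta_3$ is an orthogonal basis, with equal lengths, of the corresponding $\mathfrak{su}(2)$, and $\xi$ commutes with this $\mathfrak{su}(2)$.

The fields $\xi\pm\zeta_1$ and $\xi\pm\zeta_2$ are conjugate, so they are cscS with the same constant. Their average $\xi$ is a Sasaki--Reeb field. We take it as the reference field and put $y_i=\eta(\zeta_i)$. Add \eqref{csc} for $f=1\pm y_1$ and subtract it for $f=1\pm y_2$. This leaves
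\[
\frac{|dy_1|^2}{1-y_1^2}=\frac{|dy_2|^2}{1-y_2^2}.
\]
At a point where $y_1$ has a non-zero extremum, we get $dy_2=0$. But $y_1$ is a constant multiple of the Poisson bracket of $y_2$ and $y_3$, so it vanishes there. This is a contradiction.
\end{proof}

Now let $\xi_0,\dots,\xi_k$, with $k\ge1$, be commuting and pairwise non-proportional cscS Reeb fields. Let $T$ be the torus they generate. Take $\xi_0$ as the reference field, and let $f_0=1,f_1,\dots,f_k$ be the potentials. Write the scalar curvature of $\xi_i$ as $2(n+1)b_i$. Then \eqref{csc} reads
\begin{equation}\label{twineq}
\Delta f_i=b_0f_i-b_i-m|df_i|^2/f_i.
\end{equation}

\begin{lemma}\label{weights}
Let $\mu(x)$ be a vertex, let $v\in\cD_x$ be a weight vector as in (c), and put $\alpha_i=e_v(f_i)/f_i(x)$. If $\alpha_i\ne0$, then
\[
\Ric(v)=(b_0/2-m\alpha_i)\,v.
\]
Consequently the non-zero $\alpha_i$ are all equal. On each edge of $\mu(M)$, the functions $f_0,\dots,f_k$ fall into at most two proportionality classes.
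\end{lemma}

\begin{proof}
Let $A_i=\nabla^2f_i$ at the critical point $x$. By (b), the Hessian of $\Delta f_i$ at $x$ is $2\Ric\circ A_i$. Taking the Hessian of \eqref{twineq} gives
\[
2\Ric\circ A_i=b_0A_i-2mA_i^2/f_i(x).
\]
Applying this to $v$ proves the formula. Along an edge parallel to $e_v$ we have $f_i=f_i(x)(1+t\alpha_i)$, and the $\alpha_i$ take at most two values.
\end{proof}

\begin{lemma}\label{cone}
Let $f_1,\dots,f_l$ be linear functions on a polyhedral cone $\mathcal C$, positive on $\mathcal C\setminus\{0\}$ and pairwise non-proportional on $\mathcal C$. Suppose that on each two-dimensional face they fall into at most two proportionality classes. Then they are linearly independent on $\mathcal C$.
\end{lemma}

\begin{proof}
Take a counterexample with $l$ minimal. Then $l\ge3$, and any $l-1$ of the functions are independent.

Replace $\mathcal C$ by its image under $(f_1,\dots,f_l)$, which has dimension $l-1$. The hypothesis persists. Indeed, the preimage of a two-dimensional face $F'$ is a face $F$. Since the edge graph of a polytope is connected, some two-dimensional face of $F$ has an image spanning the plane of $F'$.

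If $l=3$, the cone is itself a two-dimensional face carrying three classes, a contradiction. So $l\ge4$. Let $F$ be any facet. By minimality, $l-1$ functions that were pairwise non-proportional on $F$ would be independent on $F$, whereas $\dim F=l-2$. So there are at most $l-2$ classes on $F$. Hence there are two different pairs of indices for which
\[
f_i-cf_j\quad\text{and}\quad f_{i'}-c'f_{j'}\qquad(c,c'>0)
\]
both vanish on $F$. These two functions are then proportional. This is a non-trivial relation among at most four of the functions, so $l=4$ and the pairs are disjoint.

The relation is unique up to scale, and it has two coefficients of each sign. After rescaling and renumbering, it is $f_1+f_2=f_3+f_4$. The argument just given shows that every facet is cut out by $f_1-f_3$ or by $f_1-f_4$. But a pointed cone of dimension three has at least three facets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}, part 2)]
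By part 1), the cscS Reeb fields in $\mathfrak g$ commute. Lemmas \ref{weights} and \ref{cone}, applied to the cone over $\mu(M)$, show that any finitely many distinct cscS rays are linearly independent.

Let $\xi_0,\dots,\xi_k$ be as above. Comparing \eqref{twineq} at the maximum and at the minimum of $f_1$ gives $b_0\ge0$. Choose $x$ so that $\mu(x)$ is a vertex minimizing $\sum_if_i$. For each weight vector $v$ we have $\sum_i\alpha_if_i(x)\ge0$. By Lemma \ref{weights}, either all the $\alpha_i$ vanish, or their common non-zero value is positive and $\Ric(v,v)<\frac12b_0|v|^2$.

If the second case held for all $v$, we would get $2(n+1)b_0=Scal(x)<nb_0$, which is impossible. So at most $n-1$ of the $n$ weights are non-zero on the span of $f_1,\dots,f_k$. If $k\ge n$, some non-trivial combination $f$ of $f_1,\dots,f_k$ therefore has vanishing gradient and Hessian at $x$. The Killing field $\xi_f-f(x)\xi_0$ then vanishes at $x$ together with its first derivative, so it is zero. This contradicts linear independence. Hence $k+1\le n$.
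\end{proof}

\section{CR manifolds with many cscS twins}\label{examples}

We now construct the examples in Theorem \ref{thmC}. Fix $k\ge1$ and a K\"ahler--Einstein Fano manifold $N$ of dimension $d\ge1$ such that $n=2k+d\ge5$. Then $m=(n+2)/2>3$.

\subsection{An orbifold ruled surface}\label{block}

For integers $p_->p_+\ge1$, put
\[
\kappa=\frac{p_--p_+}{m-1},\qquad z_\pm=1\pm\frac\kappa{p_\pm},\qquad c=\frac{m-1}{m-3}\,z_-z_+.
\]
These numbers are rational, and $0<z_-<1<z_+$. Let
\[
F(z)=(z-z_-)(z_+-z),\qquad L(z)=(m-3)(c-z).
\]
The choice of $\kappa$ gives $(m-1)F(1)=F'(1)$. Comparing leading and constant coefficients, we obtain
\begin{equation}\label{ode}
(m-1)F-zF'=(z-1)L.
\end{equation}
Evaluating at $z_+$ shows that $c>z_+$. Thus $\Theta=zF/L$ is positive on $(z_-,z_+)$ and vanishes at $z_\pm$. By \eqref{ode}, $\Theta'(z_\pm)=\mp\kappa/p_\pm$.

Let $(\Sigma,g_\Sigma,\omega_\Sigma)$ be a compact Riemann surface with constant scalar curvature
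\[
s_\Sigma=-\frac{6c-2(z_-+z_+)}{m-3}<0
\]
and area $4\pi\mathcal A$. Since $\mathcal A=\chi(\Sigma)/s_\Sigma$, we can choose the genus so that $\kappa\mathcal A$ and $(c-1)\mathcal A$ are integers. There is then a circle bundle over $\Sigma$ with a connection form $\theta$ of period $4\pi/\kappa$ and curvature $d\theta=-\omega_\Sigma$. Consider the Calabi ansatz \cite{Cal82}
\[
g=(c-z)g_\Sigma+\frac{dz^2}\Theta+\Theta\,\theta^2,\qquad\omega=(c-z)\omega_\Sigma+dz\wedge\theta.
\]
This is a K\"ahler orbifold metric on a ruled surface over $\Sigma$, with cone angles $2\pi/p_\pm$ along the sections $D_\pm=\{z=z_\pm\}$. The standard formulas for this ansatz are
\[
|dz|^2=\Theta,\qquad\Delta z=-\frac{(zF)'}L,\qquad Scal=\frac{s_\Sigma}{c-z}-\frac{(zF)''}L.
\]
With \eqref{ode}, they give
\begin{equation}\label{blockeq}
Scal=-\frac6{m-3},\qquad\Delta z+m\frac{|dz|^2}z=z-1.
\end{equation}

We have $D_\pm^2=\mp\kappa\mathcal A$. Pairing with a fibre $C$ and with $D_+$ shows that
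\[
\frac{[\omega]}{4\pi}=\frac{[D_+]}{p_+}+\frac{[D_-]}{p_-}+(c-1)\mathcal A\,[C].
\]
So $[\omega]/4\pi$ is the first Chern class of an orbifold line bundle on whose fibres the local groups $\mathbb Z_{p_\pm}$ act faithfully.

\subsection{The Boothby--Wang construction over a product}

Scale the metric on $N$ so that its scalar curvature is the positive rational number $2(n+1)+6k/(m-3)$. Then $[\omega_N]/4\pi$ is a rational multiple of $c_1(N)$. Choose an integer $l>0$ for which $l[\omega_N]/4\pi$ is integral.

Choose $2k$ distinct primes not dividing $l$, and use them in pairs to build orbifolds $X_1,\dots,X_k$ as in \S\ref{block}, with momentum functions $z_1,\dots,z_k$. Give
\[
X=X_1\times\dots\times X_k\times N
\]
the product K\"ahler form $\omega$. Then $l[\omega]/4\pi$ is the first Chern class of an orbifold line bundle. Each local group of $X$ is a product of cyclic groups of distinct prime orders, and each factor acts faithfully on the fibre. So the whole local group acts faithfully. By the orbifold Boothby--Wang construction \cite[\S7.1]{BG08}, the unit circle bundle $M$ is a smooth compact Sasaki manifold of dimension $2n+1$. Its transverse metric is a constant multiple of the product metric.

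By \eqref{blockeq}, the product metric has scalar curvature $2(n+1)$. By \eqref{csc} and \eqref{blockeq},
\[
Q(z_i)/z_i=2(n+1)z_i-2(n+1)(z_i-1)=2(n+1).
\]
Thus $1,z_1,\dots,z_k$ define $k+1$ distinct cscS rays on one CR structure.

Taking $N=\CP^1$ or $N=\CP^2$ gives $\lfloor(n+1)/2\rfloor$ rays for every $n\ge5$.

Finally, for any $k\ge1$, let $N$ be the product of two Fermat cubic surfaces. It is K\"ahler--Einstein \cite{Tia87} and has no non-zero holomorphic vector field. The base curve of $X_i$ has genus at least two. So a holomorphic vector field on $X_i$ tangent to $D_\pm$ is vertical, and is a multiple of the generator of the $\mathbb C^*$-action. The Killing potentials on $X$ are therefore spanned by $1,z_1,\dots,z_k$, and the Sasaki cone has dimension exactly $k+1$. This completes the proof of Theorem \ref{thmC}. \qed

\end{document}
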